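\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\Sm{\mathcal{S}_m}

\begin{document}

\title{Gradient estimates and Riesz transforms up to quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the failure of $L^p$ gradient estimates for the heat semigroup can be forced by the large scale metric structure of a manifold, even when its heat kernel has two-sided Gaussian bounds. For each $m\ge2$ we construct a surface of bounded geometry, with cubic volume growth and the $L^1$ Poincar\'e inequality, on which the Riesz transform is bounded exactly for $1<p<2m/(m-1)$ and the heat semigroup has H\"older exponent exactly $1/m$. We prove that neither exponent can be improved on any quasi-isometric manifold, whichever doubling measure with a Poincar\'e inequality it carries. No doubling measure at all gives the $L^\infty$ gradient estimate. In contrast, on manifolds with ends $\R^{n_i}\times\M_i$ a change of measure restores this estimate.
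\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a weighted manifold, that is, a complete connected non-compact Riemannian manifold with a measure $\mu$ of smooth positive density. Let $\Delta\ge0$ be its Laplacian. A central problem of harmonic analysis on $N$ is to find the exponents $p$ for which
$$\|\,|\nabla\Delta^{-1/2}|\,\|_{p\to p}<\infty,\leqno(R_p)$$
and those for which the following weaker estimate holds:
$$\sup_{t>0}\|\,|\sqrt t\,\nabla e^{-t\Delta}|\,\|_{p\to p}<\infty.\leqno(G_p)$$
Chen, Jiang, Li and Li \cite{CJLL} recently proved $(R_p)$ for $1<p\le2$ on all complete manifolds. For $p>2$ the answer depends on the geometry. Our starting point is the work of Sharma and Sikora \cite{SS} on the manifolds with ends
\begin{equation}\label{ends}
\M=(\R^{n_1}\times\M_1)\#\cdots\#(\R^{n_l}\times\M_l),\qquad l\ge2,\quad n_i\ge3,
\end{equation}
where the $\M_i$ are compact. They showed that the vertical resolvents $\sqrt t\,\nabla(1+t\Delta)^{-1}$ are uniformly bounded on $L^p(\M)$ exactly for $p\le\min n_i$. By \cite{HS}, $(R_p)$ holds exactly for $1<p<\min n_i$.

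We want to know how much of such behaviour belongs to the space itself, and how much to the particular metric and measure. Write $V(x,r)=\mu(B(x,r))$. Recall the doubling condition
$$V(x,2r)\le CV(x,r)\leqno(D)$$
and the Poincar\'e inequality on all balls $B=B(x,r)$,
$$\int_B|f-f_B|^q\,d\mu\le Cr^q\int_B|\nabla f|^q\,d\mu.\leqno(P_q)$$
Together, $(D)$ and $(P_2)$ are equivalent to two-sided Gaussian bounds for the heat kernel, see \cite{SC}. They imply $(R_p)$ for $1<p<2+\epsilon$, by \cite{CD,AC}. They also imply, for some $\beta\in(0,1]$, the De Giorgi--Nash--Moser estimate
$$|e^{-t\Delta}f(x)-e^{-t\Delta}f(y)|\le C\Big(\frac{d(x,y)}{\sqrt t}\Big)^{\beta}\|f\|_\infty.\leqno(H_\beta)$$
Note that $(H_1)$ is $(G_\infty)$.

The standard counterexamples to $(R_p)$ are of two kinds.
\begin{enumerate}
\item[$\bullet$] Manifolds with ends \cite{CD,CCH,HS} and fractal manifolds \cite{CCFR,Fe}. These violate $(P_2)$.
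\item[$\bullet$] Cones \cite{Li,CL} and uniformly elliptic metrics on $\R^n$ \cite{Me,JL}. These satisfy $(D)$ and $(P_2)$, but a bi-Lipschitz change of metric restores $(R_p)$ for all $p$. One shrinks the base of the cone, or returns to the Euclidean metric.
\end{enumerate}
This suggests a converse to the Li--Yau theory: every manifold with two-sided Gaussian bounds might be quasi-isometric to one on which the gradient estimates hold as well. Our main aim is to disprove this, for every $p>2$ and even when the measure may be changed. We allow more general maps than quasi-isometries, in the spirit of \cite{BJLPS}.

\begin{definition}
A map $\Phi\colon X\to Y$ between metric spaces is a coarse quotient map if, for some $C$,
\begin{enumerate}
\item[(i)] $d(\Phi x,\Phi x')\le Cd(x,x')+C$ for all $x,x'\in X$;
\item[(ii)] for all $x\in X$ and $y\in Y$ there is $x'\in X$ with $d(\Phi x',y)\le C$ and $d(x,x')\le Cd(\Phi x,y)+C$.
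\end{enumerate}
\end{definition}

Quasi-isometries, projections $Y\times Z\to Y$ and their compositions are examples. Throughout, $m\ge2$ is an integer and
$$p_m=\frac{2m}{m-1}.$$

\begin{thm}\label{T1}
There is a complete surface $\Sm$, with bounded curvature and positive injectivity radius, such that for its Riemannian measure:
\begin{enumerate}
\item[(a)] $V(x,r)\simeq r^3$ for all $x$ and all $r\ge1$, and $(D)$, $(P_1)$, $(P_2)$ hold;
\item[(b)] for $1<p<\infty$, each of $(R_p)$ and $(G_p)$ holds if and only if $p<p_m$;
\item[(c)] $(H_\beta)$ holds if and only if $\beta\le1/m$.
\end{enumerate}
\end{thm}

The main result is that these exponents cannot be improved.

\begin{thm}\label{T2}
Let $N$ be a weighted manifold of any dimension which satisfies $(D)$. Assume that $N$ is quasi-isometric to $\Sm$ or, more generally, that there is a coarse quotient map $N\to\Sm$.
\begin{enumerate}
\item[(a)] Condition $(H_\beta)$ fails on $N$ for all $\beta>1/m$. In particular $(G_\infty)$ fails.
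\item[(b)] If $N$ satisfies $(P_2)$, or merely $(H_\beta)$ for some $\beta>0$, then
\begin{equation}\label{res}
\sup_{t\ge1}\|\,|\sqrt t\,\nabla(1+t\Delta)^{-1}|\,\|_{p\to p}=\infty\qquad\text{for all }p_m\le p\le\infty.
\end{equation}
Hence $(G_p)$ and $(R_p)$ fail for these $p$.
\end{enumerate}
\end{thm}

\begin{remark}
No relation between the measures of $N$ and $\Sm$ is assumed. If $N$ is quasi-isometric to $\Sm$, carries its Riemannian measure, has Ricci curvature bounded below and satisfies $\inf_xV(x,1)>0$, then $(D)$ and $(P_2)$ are automatic by \cite{CSC}. The Riesz transform is therefore unbounded for $p\ge p_m$ on every such manifold.
\end{remark}

\begin{remark}
The three-manifold $\Sm\times S^1$ has the same two-sided heat kernel bounds as $\R^3$, at all times. Since $p_m\to2$ and $1/m\to0$, neither the $\epsilon$ of \cite{AC} nor the De Giorgi--Nash--Moser exponent has a lower bound depending only on the dimension, even after optimising over all metrics and measures as above.
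\end{remark}

\begin{remark}
Chen, Duong, Li and Yan \cite{CDLY} proved that the estimate $|\nabla e^{-t\Delta}f|^2\le Ce^{-t\Delta}|\nabla f|^2$ implies $(R_p)$ for all $2<p<\infty$. That estimate implies $(G_\infty)$, so it fails on every $N$ in Theorem~\ref{T2}.
\end{remark}

The next statement shows that the obstruction studied in \cite{SS} is of a different nature.

\begin{thm}\label{T3}
Let $\M$ be as in \eqref{ends}. Give it a smooth positive density which equals $|x|^{1-n_i}$, $x\in\R^{n_i}$, far out on the $i$th end. Then $(D)$, $(P_2)$ and $(G_\infty)$ hold, and so does $(R_p)$ for all $1<p<\infty$.
\end{thm}

The surface $\Sm$ is a covering of the plane with branch points of order $m$ at every location and scale. A change of metric can screen any one branch point. However, for any choice of metric and measure there are large regions in which the two planar coordinates are almost harmonic and have almost constant covariance. There the resolvent of $N$ approximates that of a flat cone of angle $2\pi m$, on which $z^{1/m}$ is harmonic.

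The construction is a large scale relative of the inverse limits of Laakso \cite{La}, Cheeger and Kleiner \cite{CK} and, most closely, Schioppa \cite{Sc}. The regions are found with the subadditive Dirichlet energy of stochastic homogenization \cite{DM,AS}, with an extremal choice in place of stationarity. Related selections at small scales occur in \cite{Ch,CM}. The passage to the limit uses the oscillating test functions of Murat and Tartar \cite{MT}.

\section{Preliminaries}

{\bf Notation.} We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. Constants may depend on $m$, $p$ and the manifolds and maps under discussion. Averages are denoted by $\fint$. For $F=(F^1,F^2)$ we write $\Gamma(F)$ for the matrix $(\langle\nabla F^i,\nabla F^l\rangle)_{i,l}$. Matrices carry the Hilbert--Schmidt norm and inner product.

We use the following criterion of Coulhon, Jiang, Koskela and Sikora, which builds on \cite{ACDH,AC}.

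\begin{proposition}[\cite{CJKS}]\label{RH}
Assume $(D)$ and $(P_2)$, and let $2<p\le\infty$. Suppose that for every ball $B$ of radius $r$ and every $u$ harmonic in $CB$,
\begin{equation}\label{rh}
\Big(\fint_B|\nabla u|^p\,d\mu\Big)^{1/p}\le\frac Cr\sup_{CB}|u|.
\end{equation}
Then $(G_p)$ holds. If $p<\infty$, then $(R_p)$ holds too.
\end{proposition}

In \cite{CJKS} the right side of \eqref{rh} is $Cr^{-1}\fint_{2B}|u|$. The two forms are equivalent, by a covering argument and the mean value inequality.

\subsection{The surfaces $\Sm$}

In $\C=\R^2$ put
$$\Lambda_k=m^k\Z^2\setminus m^{k+1}\Z^2\quad(k\ge0),\qquad\Lambda=\bigcup_k\Lambda_k=\Z^2\setminus\{0\}.$$
Every point of $\C$ is within distance $m^k$ of $\Lambda_k$. Let $A=\bigoplus_{k\ge0}\Z/m\Z$, with generators $e_k$. Let $A_k$ be the subgroup generated by $e_0,\dots,e_{k-1}$, which has order $m^k$.

Send a small positive loop around each point of $\Lambda_k$ to $e_k$. This defines a homomorphism of $\pi_1(\C\setminus\Lambda)$ onto $A$. Take the corresponding regular covering and fill in the punctures. We obtain a connected Riemann surface $\Sm$ with an action of $A$ and a holomorphic map $\pi\colon\Sm\to\C$. A point above $b\in\Lambda_k$ is fixed by $e_k$, and near it there is a coordinate $w$ with $\pi=b+w^m$.

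The flat metric $g_0=\pi^*|dz|^2$ is complete and has cone points of angle $2\pi m$. The subscript $0$ will refer to it. The metric of $\Sm$ is
$$g=(\lambda\circ\pi)^2g_0.$$
Here $\lambda\ge1$ is smooth off $\Lambda$ and equals $1$ outside the discs $|z-b|<1/5$, $b\in\Lambda$. On these discs it is one fixed function of $|z-b|$, equal to $|z-b|^{1/m-1}$ near $b$. Near a branch point $g=m^2|dw|^2$, so $g$ is smooth and has bounded geometry. A radial homeomorphism near each branch point shows that $(\Sm,g)$ and $(\Sm,g_0)$ are bi-Lipschitz equivalent, and that $d_0\le d\le Cd_0+C$. Segments in $\C$ can be lifted, so $\pi$ is a coarse quotient map.

The flat surface is self-similar. Indeed $\Sm/A_k$ is the covering with group $A/A_k$ branched over $m^k\Lambda$, and therefore
\begin{equation}\label{self}
(\Sm,g_0)/A_k\ \text{ is isometric to }\ (\Sm,m^{2k}g_0).
\end{equation}
Lifting a segment from $\pi x$ to $\Lambda_k$ leads from $x$ to a fixed point of $e_k$. Hence the orbits of $e_k$ have $d_0$-diameter at most $2m^k$, and by summation so do those of $A_k$. The sets $S_k(x,r)=A_kB_0(x,r)$ are the preimages of balls in $\Sm/A_k$, and they satisfy
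\begin{equation}\label{orb}
B_0(x,r)\subset S_k(x,r)\subset B_0(x,r+2m^k).
\end{equation}

\subsection{Almost harmonic coordinates}

A weighted manifold with $(D)$ has a system of dyadic cubes \cite{Chr}. Their side lengths $\ell$ run through a two-sided geometric progression. The cubes of side $\ell$ are disjoint open sets which cover $N$ up to a null set. Each has diameter at most $C\ell$ and contains a ball of radius $c\ell$. Any two cubes are nested or disjoint.

\begin{lemma}[Key Lemma]\label{key}
Let $N$ satisfy $(D)$ and let $F\colon N\to\R^2$ be Lipschitz. There are a symmetric matrix $\bar a\ge0$, cubes $Q_j$ of side $\ell_j$, side lengths $s_j\to\infty$ with $s_j/\ell_j\to0$, and maps $F_j\in W^{1,2}_{\rm loc}(N;\R^2)$ with the following properties.
\begin{enumerate}
\item[(i)] $|F_j-F|\le Cs_j$.
\item[(ii)] Uniformly in $v\in W_0^{1,2}(Q_j)$,
$$\Big|\fint_{Q_j}\langle\nabla F_j^i,\nabla v\rangle\Big|\le o(1)\Big(\fint_{Q_j}|\nabla v|^2\Big)^{1/2}.$$
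\item[(iii)] With $q$ running over the cubes of side $s_j$ in $Q_j$,
$$\sum_q\frac{\mu(q)}{\mu(Q_j)}\Big|\fint_q\Gamma(F_j)-\bar a\Big|^2\longrightarrow0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a cube $Q$ let $F_Q\in F+W_0^{1,2}(Q;\R^2)$ be harmonic in $Q$, and put $a(Q)=\fint_Q\Gamma(F_Q)$. By Dirichlet's principle $0\le a(Q)\le\fint_Q\Gamma(F)$, so these matrices are uniformly bounded. Choose $Q_j$ with $\ell_j\to\infty$ such that
$$a(Q_j)\to\bar a,\qquad|\bar a|=\lim_{s\to\infty}\ \sup\{|a(Q)|:Q\text{ has side at least }s\}.$$
Take any side lengths $s_j\to\infty$ with $s_j/\ell_j\to0$. Let $F_j=F_q$ on each cube $q\subset Q_j$ of side $s_j$, and $F_j=F$ elsewhere. The maximum principle gives (i).

Put $\theta_q=\mu(q)/\mu(Q_j)$. Since $F_j-F_{Q_j}\in W_0^{1,2}(Q_j)$ and $F_{Q_j}$ is harmonic,
\begin{equation}\label{sub}
b_j:=\sum_q\theta_qa(q)=a(Q_j)+\fint_{Q_j}\Gamma(F_j-F_{Q_j})\ge a(Q_j).
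\end{equation}
As $\bar a\ge0$, this gives $\langle b_j,\bar a\rangle\ge|\bar a|^2-o(1)$. By the choice of $\bar a$ we also have $|a(q)|\le|\bar a|+o(1)$, uniformly in $q$. Hence
$$\sum_q\theta_q|a(q)-\bar a|^2=\sum_q\theta_q|a(q)|^2-2\langle b_j,\bar a\rangle+|\bar a|^2\le o(1),$$
which is (iii). In particular $b_j\to\bar a$. Taking the trace in \eqref{sub} now gives $\fint_{Q_j}|\nabla(F_j-F_{Q_j})|^2\to0$, and (ii) follows.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem~\ref{T1}}

The negative assertions follow from (a) and from Theorem~\ref{T2} with $N=\Sm$. The proof of Theorem~\ref{T2} does not use this subsection. We prove the positive assertions here. Estimates on balls of bounded radius follow from bounded geometry, so let $r\ge1$ and fix $n$ with $m^n\le r<m^{n+1}$. For a function $f$, let $f_k$ be its average over the action of $A_k$.

\medskip
$\bullet$ {\it Volume growth and the Poincar\'e inequality.}
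By \eqref{self}, the set $S_n(x,r)$ is an $m^n$-fold cover of a ball of area $\simeq r^2$. With \eqref{orb} this gives $V(x,r)\simeq r^3$, and hence $(D)$.

The local Poincar\'e inequality and \eqref{self} give, for $s\le3m^{k+1}$,
\begin{equation}\label{locP}
\inf_c\int_{S_k(y,s)}|f_k-c|\,d\mu_0\lesssim s\int_{S_k(y,Cs)}|\nabla_0f_k|\,d\mu_0\le s\int_{S_k(y,Cs)}|\nabla_0f|\,d\mu_0.
\end{equation}
The set $S_{k+1}(y,m^k)$ is invariant under $e_k$ and lies between $S_k(y,m^k)$ and $S_k(y,3m^k)$. Since $f_{k+1}$ is the average of $f_k$ over the powers of $e_k$,
$$\int_{S_k(y,m^k)}|f_k-f_{k+1}|\,d\mu_0\le2\inf_c\int_{S_k(y,3m^k)}|f_k-c|\,d\mu_0.$$
For $k<n$, apply \eqref{locP} and sum over a maximal $m^k$-separated subset of $S_n(x,r)/A_k$. By bounded overlap,
$$\int_{S_n(x,r)}|f_k-f_{k+1}|\,d\mu_0\lesssim m^k\int_{B_0(x,Cr)}|\nabla_0f|\,d\mu_0.$$
Add these inequalities to \eqref{locP} with $k=n$ and $s=r$. We obtain
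$$\inf_c\int_{B_0(x,r)}|f-c|\,d\mu_0\lesssim r\int_{B_0(x,Cr)}|\nabla_0f|\,d\mu_0.$$
This passes to $g$ by bi-Lipschitz equivalence. On a doubling geodesic space it implies $(P_1)$ and $(P_2)$, see \cite{HK}. This proves (a).

\medskip
$\bullet$ {\it Harmonic functions.}
Harmonicity is conformally invariant, so it means the same for $g$ and $g_0$. Put $\delta(z)=\operatorname{dist}(z,\Z^2)$. Using the coordinate $w$ near branch points and $z$ elsewhere, we get two facts about functions $v$ harmonic in $B_0(y,4)$. If $v\ge0$, then
\begin{equation}\label{harn}
\sup_{B_0(y,3)}v\le Cv(y).
\end{equation}
If $|v|\le1$, then for $y'\in B_0(y,4)$,
\begin{equation}\label{loc}
|\nabla_0v(y)|\lesssim\delta(\pi y)^{1/m-1},\qquad|v(y)-v(y')|\lesssim d_0(y,y')^{1/m}.
\end{equation}
By \eqref{self}, both facts apply at scale $m^k$ to $A_k$-invariant harmonic functions.

Let $u$ be real and harmonic with $|u|\le1$ on $B_0(x,20r)\supset S_n(x,18r)$. On the latter set write
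$$u=\sum_{k=0}^nv_k,\qquad v_k=u_k-u_{k+1}\quad(k<n),\qquad v_n=u_n.$$
Each $v_k$ is harmonic and $A_k$-invariant. For $k<n$ it has sum zero on each orbit of $e_k$, and the orbit of $y$ lies in $B_0(y,3m^k)$. Let $\sigma$ be the supremum of $|v_k|$ on $B_0(y,4m^k)$. Applying \eqref{harn} to $\sigma\pm v_k$ gives $|v_k(y)|\le(1-1/C)\sigma$. Iterating $\lfloor r/m^k\rfloor$ times,
$$|v_k|\lesssim e^{-cr/m^k}\quad\text{on }S_n(x,10r).$$
This bound is trivial for $k=n$. For $y,y'\in B_0(x,r)$, \eqref{loc} now gives
\begin{align}
|\nabla_0u(y)|&\lesssim\sum_{k\le n}e^{-cr/m^k}m^{-k}\,\delta(m^{-k}\pi y)^{1/m-1},\label{grad}\\
|u(y)-u(y')|&\lesssim\sum_{k\le n}e^{-cr/m^k}\Big(\frac{d_0(y,y')}{m^k}\Big)^{1/m}\lesssim\Big(\frac{d(y,y')}{r}\Big)^{1/m}.\label{hol}
\end{align}

\medskip
$\bullet$ {\it The Riesz transform.}
For $1<p\le2$, $(R_p)$ follows from (a) and \cite{CD}. Let $2<p<p_m$, so that $\delta^{1/m-1}$ is locally in $L^p$. By \eqref{self}, $\pi$ is at most $Cm^n$-to-one on $B_0(x,r)$. The average over $B_0(x,r)$ of a non-negative function of $\pi$ is thus controlled by its average over a disc of radius $r$. By periodicity, the functions $\delta(m^{-k}\pi y)^{1/m-1}$, $k\le n$, have uniformly bounded $L^p$ averages. So by \eqref{grad} the $L^p$ average of $|\nabla_0u|$ over $B_0(x,r)$ is $\lesssim1/r$. Finally
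$$|\nabla u|^p\,d\mu=\lambda^{2-p}|\nabla_0u|^p\,d\mu_0\le|\nabla_0u|^p\,d\mu_0.$$
Hence \eqref{rh} holds, and Proposition~\ref{RH} gives $(R_p)$ and $(G_p)$.

\medskip
$\bullet$ {\it H\"older continuity.}
Let $u=e^{-t\Delta}f$ with $|f|\le1$. The Gaussian bounds give $|\Delta u|\lesssim1/t$, and they bound the mean exit time from a ball of radius $s$ by $Cs^2$. Put $r_i=2^{-i}\sqrt t$ and let $h_i$ be harmonic in $B(x,r_i)$ with boundary values $u$. Then $|u-h_i|\lesssim4^{-i}$ on that ball.

Suppose $0<d=d(x,y)\le c\sqrt t$, and let $I$ be the last index with $d\le cr_I$. Apply \eqref{hol} to $h_0$ and to $h_{i+1}-h_i$ for $i<I$. This gives
$$|u(x)-u(y)|\lesssim4^{-I}+\sum_{i\le I}4^{-i}(d/r_i)^{1/m}\lesssim(d/\sqrt t)^{1/m}.$$
For larger $d$ this estimate is trivial. So $(H_\beta)$ holds for $\beta\le1/m$. \qed

\subsection{Proof of Theorem~\ref{T2}}

Assume that $N$ satisfies $(D)$ and $(H_\beta)$ for some $\beta\in(0,1]$. We shall prove \eqref{res} and $\beta\le1/m$, which gives both parts.

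Let $\Phi\colon N\to\Sm$ be a coarse quotient map. After a bounded change it is Borel. The map $\pi\Phi\colon N\to\R^2$ is again a coarse quotient map, and it is Lipschitz on a maximal $1$-separated set. Extending from that set, we get a Lipschitz map $F$ at bounded distance from $\pi\Phi$. Apply Lemma~\ref{key} to $F$.

\medskip
$\bullet$ {\it Rescaling.}
Let $\rho_j$ satisfy $s_j/\rho_j\to0$ and $\rho_j/\ell_j\to0$. At stage $j$ we divide the distance on $N$ by $\rho_j$ and the measure by $\mu(Q_j)$. From now on balls, norms, $\nabla$ and $\Delta$ on $N$ refer to this rescaled structure, and $j$ is large. The constants in $(D)$ and $(H_\beta)$ do not change. The new matrix $\Gamma(F_j/\rho_j)$ equals the old matrix $\Gamma(F_j)$.

There are balls $B_j$ with radii tending to infinity, $3B_j\subset Q_j$ and $\mu(B_j)\gtrsim1$. Choose $0\le\chi_j\le1$, equal to $1$ on $B_j$ and to $0$ outside $2B_j$, with $\|\nabla\chi_j\|_\infty\to0$. By $(D)$, for each fixed $K$,
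\begin{equation}\label{pack}
B_j\text{ contains disjoint balls of radius }K\text{ of total measure}\gtrsim1.
\end{equation}

Call a sequence of functions $v_j$ {\it regular} if it is uniformly bounded and $v_j(x_j)-v_j(y_j)\to0$ whenever $d(x_j,y_j)\to0$. The cubes $q$ now have diameters tending to $0$. So Lemma~\ref{key}(iii) gives
\begin{equation}\label{weak}
\int_{Q_j}v_j\,\big(\Gamma(F_j/\rho_j)-\bar a\big)\,d\mu\to0\qquad\text{for every regular sequence }v_j.
\end{equation}

\medskip
$\bullet$ {\it The matrix $\bar a$ is invertible.}
Suppose $\bar a\xi=0$ with $|\xi|=1$. Put $f_j=\chi_j\cos(\xi\cdot F_j/\rho_j)$. By \eqref{weak}, $\|\nabla f_j\|_2\to0$. Hence for every fixed $t$,
\begin{equation}\label{deg}
\|f_j-e^{-t\Delta}f_j\|_2\le\sqrt t\,\|\nabla f_j\|_2\to0.
\end{equation}
Recall that $F$ is a coarse quotient map and that $|F_j-F|/\rho_j\to0$ uniformly. So for a suitable $K$, each ball of radius $K$ in $B_j$ contains two balls of radius $1/K$, with $f_j\ge3/4$ on one and $f_j\le-3/4$ on the other. By $(H_\beta)$ we can fix $t$ so large that $e^{-t\Delta}f_j$ oscillates by at most $1/2$ on balls of radius $K$. Then $|f_j-e^{-t\Delta}f_j|\ge1/2$ throughout one of the two small balls. By $(D)$ and \eqref{pack}, this contradicts \eqref{deg}.

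Put $T=\bar a^{-1/2}$. We now specialise to
$$\rho_j=\frac{m^{k_j}}{12\,|T^{-1}|},\qquad X_j=\frac{TF_j}{\rho_j},$$
where the integers $k_j$ satisfy $s_j/m^{k_j}\to0$ and $m^{k_j}/\ell_j\to0$. Then $\Gamma(X_j)$ tends to the identity matrix in the sense of \eqref{weak}.

\medskip
$\bullet$ {\it Lifting to the cone.}
Let $\Sigma$ be the $w$-plane with the flat metric pulled back by $\varpi(w)=w^m$, and let $\Sigma(r)=\{|\varpi|<r\}$. Away from the vertex, $\varpi$ provides coordinate derivatives $\partial_1,\partial_2$, the area $dA$ and the Laplacian $L=-\partial_1^2-\partial_2^2$. Put $\mathcal D=C_c^\infty(\Sigma(2)\setminus\{0\})$.

The ellipses
$$E_b=\{z:|T(z-b)|<4\rho_j\},\qquad b\in\Lambda_{k_j},$$
are disjoint. The quotient of $\Sm$ by all $e_i$ with $i\ne k_j$ is an $m$-sheeted covering of $\C$. Its part above $E_b$ is connected and branched only at $b$, so it is a copy of the covering $\varpi\colon\Sigma(4)\to\{|z|<4\}$. We therefore have continuous maps
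$$\Theta_b\colon\pi^{-1}(E_b)\to\Sigma(4),\qquad\varpi\circ\Theta_b=T(\pi-b)/\rho_j.$$
They multiply lengths of curves by at most $|T|/\rho_j$.

Let $y\in N$ with $\pi\Phi y\in E_b$. By Lemma~\ref{key}(i), the point $X_j(y)-Tb/\rho_j$ is within distance $o(1)$ of $\varpi\Theta_b\Phi y$, uniformly in $y$. Lift the segment between these two points, starting at $\Theta_b\Phi y$, and call the endpoint $W_j(y)$. If the segment meets the origin, make any Borel choice of lift. Thus
$$\varpi W_j(y)=X_j(y)-Tb/\rho_j,\qquad d_\Sigma(W_j(y),\Theta_b\Phi y)=o(1).$$
For $\varphi\in C_c(\Sigma(2))$ define
$$\varphi^\sharp=\chi_j\cdot(\varphi\circ W_j),$$
with the value $0$ where $W_j$ is undefined. We suppress the dependence on $j$.

Suppose that $W_j(y)\in\Sigma(2)$ and $d(y,y')=o(1)$. A shortest path from $\Phi y$ to $\Phi y'$ has length $o(\rho_j)$, so it stays above $E_b$. Hence $W_j(y')$ is defined, with the same $b$, and $d_\Sigma(W_j(y),W_j(y'))=o(1)$. It follows that $\varphi^\sharp$ is a regular sequence.

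Now let $\varphi\in\mathcal D$. The same observation shows that on each sufficiently small ball either $\varphi\circ W_j$ vanishes, or $W_j$ is a single smooth branch of $\varpi^{-1}$ applied to $X_j-Tb/\rho_j$. So $\varphi^\sharp\in W^{1,2}_0(Q_j)$, and
\begin{equation}\label{chain}
\nabla\varphi^\sharp=\sum_l(\partial_l\varphi)^\sharp\,\nabla X_j^l+O(\|\nabla\chi_j\|_\infty).
\end{equation}
Let $v_j$ be regular with $\int_{Q_j}|\nabla v_j|^2\le C$. Test Lemma~\ref{key}(ii) with $v_j\varphi^\sharp$, whose energy is bounded, and use \eqref{chain} and \eqref{weak}. We obtain the basic identity
\begin{equation}\label{ibp}
\int\varphi^\sharp\langle\nabla v_j,\nabla X_j^i\rangle\,d\mu=-\int v_j\,(\partial_i\varphi)^\sharp\,d\mu+o(1),\qquad\varphi\in\mathcal D.
\end{equation}

\medskip
$\bullet$ {\it The measure becomes area.}
Pass to a subsequence along which
$$\int\varphi^\sharp\,d\mu\to\int\varphi\,d\sigma_1,\qquad\int\chi_j\varphi^\sharp\,d\mu\to\int\varphi\,d\sigma_2\qquad(\varphi\in C_c(\Sigma(2)))$$
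for finite measures $\sigma_1\ge\sigma_2$. Take $v_j=1$ and $v_j=\chi_j$ in \eqref{ibp}. Both measures then annihilate $\partial_i\varphi$ for all $\varphi\in\mathcal D$. Since $\Sigma(2)\setminus\{0\}$ is connected,
$$\sigma_1=c_1\,dA,\qquad\sigma_2=c_2\,dA\qquad\text{on }\Sigma(2)\setminus\{0\}.$$
Moreover $c_2>0$. Indeed $\pi\Phi$ is a coarse quotient map and $\Lambda_{k_j}$ is $C\rho_j$-dense in the plane. So for a suitable $K$, each ball of radius $K$ contains a ball of radius $1/K$ on which $1/2\le|\varpi W_j|\le3/2$. Now use $(D)$ and \eqref{pack}.

\medskip
$\bullet$ {\it Convergence of the resolvent.}
Since $(1+\Delta)^{-1}=\int_0^\infty e^{-t}e^{-t\Delta}dt$, condition $(H_\beta)$ gives
\begin{equation}\label{resH}
|(1+\Delta)^{-1}f(x)-(1+\Delta)^{-1}f(y)|\lesssim d(x,y)^\beta\|f\|_\infty.
\end{equation}
For real $\varphi\in\mathcal D$ put
$$v_j=\varphi^\sharp-(1+\Delta)^{-1}(\varphi+L\varphi)^\sharp.$$
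This sequence is regular by \eqref{resH}, and it is bounded in $W^{1,2}(N)$. By the definition of the resolvent,
$$\|v_j\|_2^2+\|\nabla v_j\|_2^2=\int\langle\nabla v_j,\nabla\varphi^\sharp\rangle\,d\mu-\int v_j(L\varphi)^\sharp\,d\mu.$$
Expand $\nabla\varphi^\sharp$ by \eqref{chain} and apply \eqref{ibp} to $\partial_1\varphi$ and $\partial_2\varphi$. The two integrals cancel up to $o(1)$, so
\begin{equation}\label{conv}
\|\varphi^\sharp-(1+\Delta)^{-1}(\varphi+L\varphi)^\sharp\|_2\to0.
\end{equation}
By linearity \eqref{ibp} and \eqref{conv} hold for complex functions too.

We extend \eqref{conv} to a singular function. Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Put
$$\psi(w)=\eta(|w|^m)\,w,\qquad h=\psi+L\psi,\qquad u_j=(1+\Delta)^{-1}h^\sharp.$$
As $Lw=0$ off the vertex, we have $h=\psi$ near the vertex. So $h\in C_c(\Sigma(2))$ and $h(0)=0$. For small $\epsilon$ let
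$$\psi_\epsilon=\big(1-\eta(|w|^m/\epsilon)\big)\psi\in\mathcal D,\qquad h_\epsilon=\psi_\epsilon+L\psi_\epsilon.$$
Then $|\psi-\psi_\epsilon|\lesssim\epsilon^{1/m}$. The function $h-h_\epsilon$ is $O(\epsilon^{1/m-2})$, is supported in $\Sigma(2\epsilon)$ and vanishes at the vertex. Hence
$$\lim_j\|(h-h_\epsilon)^\sharp\|_1=c_1\int|h-h_\epsilon|\,dA\lesssim\epsilon^{1/m}.$$
The resolvent is a contraction on $L^1$, and $\mu(Q_j)=1$. Apply \eqref{conv} to $\psi_\epsilon$ and then let $\epsilon\to0$. We conclude that
\begin{equation}\label{L1}
\int_{Q_j}|u_j-\psi^\sharp|\,d\mu\to0.
\end{equation}

\medskip
$\bullet$ {\it The exponent $p$.}
Suppose that the supremum in \eqref{res} is finite for some $2\le p\le\infty$. At $t=\rho_j^2$ this gives, in the rescaled structure, $\|\nabla u_j\|_p\lesssim\|h^\sharp\|_p\lesssim1$. The sequence $u_j$ is regular and bounded in $W^{1,2}(N)$. For $\varphi\in\mathcal D$, \eqref{ibp} and \eqref{L1} give
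$$\int\varphi^\sharp\langle\nabla u_j,\nabla X_j^1\rangle\,d\mu\longrightarrow-c_2\int\psi\,\partial_1\varphi\,dA=c_2\int\varphi\,\partial_1\psi\,dA.$$
Since $p'\le2$, H\"older's inequality bounds the modulus of the left side by
$$C\Big(\int(|\varphi|^{p'})^\sharp\big(1+|\nabla X_j^1|^2\big)\,d\mu\Big)^{1/p'}.$$
By \eqref{weak} this tends to $C(2c_1)^{1/p'}\|\varphi\|_{L^{p'}(dA)}$. As $c_2>0$, duality gives $\partial_1\psi\in L^p(dA)$. But $|\partial_1\psi|=m^{-1}|\varpi|^{1/m-1}$ near the vertex. So $p(1-1/m)<2$, that is, $p<p_m$. This proves \eqref{res}.

Condition $(R_p)$ implies $(G_p)$ by analyticity of the semigroup, and $(G_p)$ implies the resolvent bound by integration in $t$. So both fail for $p\ge p_m$.

\medskip
$\bullet$ {\it The exponent $\beta$.}
Fix $K$ large. By \eqref{pack} and \eqref{L1} there are balls $B_j'\subset B_j$ of radius $K$ on which the average of $|u_j-\psi^\sharp|$ tends to $0$. The sequence $u_j-\psi^\sharp$ is regular, so by $(D)$ it tends to $0$ uniformly on $\frac12B_j'$.

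Let $0<s<1$. Use the coarse quotient property of $\pi\Phi$ twice, first to reach a point of $\Lambda_{k_j}$ and then to move away from it. We find $y_j,y_j'\in\frac12B_j'$ with
$$|\varpi W_j(y_j)|\to0,\qquad|\varpi W_j(y_j')|\to s,\qquad d(y_j,y_j')\le Cs+o(1).$$
Then $|u_j(y_j')-u_j(y_j)|\to s^{1/m}$. By \eqref{resH}, $s^{1/m}\le Cs^\beta$ with $C$ independent of $s$. Hence $\beta\le1/m$. \qed

\begin{remark}
Some restriction on the measure is needed. Give $\Sm$ the density $e^{2\phi}$ with $\phi=\operatorname{Re}\pi$. Since $\phi$ is harmonic, the weighted Laplacian is unitarily equivalent to $\Delta+|\nabla\phi|^2$. This has a spectral gap, because $|\nabla\phi|=1$ outside the small discs around the branch points. The Bakry--\'Emery Ricci tensor is bounded below, so $\nabla(1+\Delta)^{-1/2}$ is bounded on the weighted $L^p$ spaces by \cite{Ba}. Together these facts give $(R_p)$ for all $1<p<\infty$.
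\end{remark}

\subsection{Proof of Theorem~\ref{T3}}

We use two results of \cite{GSC}. First, $\R^n$ with density $(1+|x|^2)^{\alpha/2}$ satisfies $(D)$ and $(P_2)$ if $n\ge2$ and $\alpha>-n$. The same then holds for its product with a compact manifold. Second, consider a finite connected sum of weighted manifolds with $(D)$, $(P_2)$ and relatively connected annuli. It satisfies $(D)$ and $(P_2)$ if the volume functions $V_i$ at the base points are mutually comparable and $\int_1^rs\,ds/V_i(s)\simeq r^2/V_i(r)$ for large $r$. Here $V_i(r)\simeq r$, so $(D)$ and $(P_2)$ hold. It remains to prove \eqref{rh} for $p=\infty$, which contains the case of finite $p$.

Let $\omega$ be the density and write $r=|x|$ on the ends. Fix $r_0$ large, and extend $r$ by the value $r_0$ on the compact core $K$ bounded by $\{|x|=r_0\}$. If $u$ is harmonic in $B(y,\varrho)$ and $\varrho\le c\,r(y)$, then
\begin{equation}\label{int}
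|\nabla u(y)|\lesssim\varrho^{-1}\sup_{B(y,\varrho)}|u|.
\end{equation}
Near $K$ this is local regularity. On an end, $v=\omega^{1/2}u$ satisfies $|\Delta v|\lesssim r^{-2}|v|$ for the unweighted Laplacian of $\R^{n_i}\times\M_i$. The Gaussian gradient bound on that product gives the usual interior estimate $|\nabla v(y)|\lesssim\varrho^{-1}\sup|v|+\varrho\sup|\Delta v|$, and \eqref{int} follows.

Now let $u$ be harmonic with $|u|\le1$ on $\{r<R\}$, where $R$ is large. Let $u_K$ be its mean on $K$. On the $i$th end the measure is $dr\,d\theta$, with $d\theta$ a fixed measure on $S^{n_i-1}\times\M_i$. The equation reads $\partial_r^2u=L_ru$ with $L_r\ge0$ on $L^2(d\theta)$. Therefore
$$h_i(r)=\|u(r,\cdot)-u_K\|_{L^2(d\theta)}$$
is convex and bounded on $[r_0,R)$. So $h_i'(r_0)\le C/R$ and $h_i(s)\le h_i(r_0)+Cs/R$. By the trace and Poincar\'e inequalities on $K$, followed by Green's formula,
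$$\sum_ih_i(r_0)^2\lesssim\int_K|\nabla u|^2\,d\mu=\sum_ih_i(r_0)h_i'(r_0)\lesssim\frac1R\sum_ih_i(r_0).$$
Thus $\|u-u_K\|_{L^2(K)}\lesssim1/R$ and $h_i(s)\lesssim s/R$. By the mean value inequality, $|u-u_K|\lesssim r/R$ on $\{r\le R/4\}$. Applying \eqref{int} to $u-u_K$ gives $|\nabla u|\lesssim1/R$ on $\{r\le R/8\}$.

If $\varrho\ge Cr(y)$, then $B(y,\varrho)$ contains $\{r<\varrho/2\}$ and the last estimate applies at $y$. So \eqref{int} holds for all $\varrho$, and Proposition~\ref{RH} completes the proof. \qed

\section{Maximal functions and square functions}

We return to the operators of \cite{SS}. Let $T_t$ be either $\sqrt t\,\nabla e^{-t\Delta}$ or $\sqrt t\,\nabla(1+t\Delta)^{-1}$, and put
$$M^\nabla f=\sup_{t>0}|T_tf|,\qquad S^\nabla f=\Big(\int_0^\infty|\nabla e^{-t\Delta}f|^2\,dt\Big)^{1/2}.$$

\begin{coro}
On $\Sm$, for $1<p<p_m$, the operators $M^\nabla$ and $S^\nabla$ are bounded on $L^p$, and the Fefferman--Stein inequality
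$$\Big\|\Big(\sum_i(M^\nabla f_i)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p$$
holds. All three statements fail for $p_m\le p<\infty$ on every manifold $N$ in Theorem~\ref{T2}(b).
\end{coro}

\begin{proof}
Write $T_t=\nabla\Delta^{-1/2}\phi(t\Delta)$, with $\phi(z)=\sqrt z\,e^{-z}$ or $\phi(z)=\sqrt z/(1+z)$. The horizontal square functions built from $\phi(z)$ and $z\phi'(z)$ are bounded on $L^p$, by \cite{Co,CDMY}. Bounded linear operators on $L^p$ extend to Hilbert space valued functions. So $(R_p)$ implies that
$$f\mapsto\Big(\int_0^\infty\big(|T_tf|^2+|t\partial_tT_tf|^2\big)\frac{dt}t\Big)^{1/2}$$
is bounded on $L^p$, together with its $\ell^2$-valued extension. This expression dominates $M^\nabla f$, and for the heat semigroup it dominates $S^\nabla f$. The positive part thus follows from Theorem~\ref{T1}.

Conversely, boundedness of $M^\nabla$ gives uniform boundedness of $T_t$, and boundedness of $S^\nabla$ gives $(G_p)$ by \cite[Theorem~3.1]{CO}. Either contradicts Theorem~\ref{T2}(b) when $p\ge p_m$.
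\end{proof}

\subsection{Open problems}

For a manifold $M$ with $(D)$ and $(P_2)$, let $p_c(M)$ be the supremum of the exponents $p$ such that $(R_p)$ holds on some weighted manifold which satisfies $(D)$ and $(P_2)$ and is quasi-isometric to $M$. We have shown that $p_c(\Sm)=p_m$.
\begin{enumerate}
\item Does $p_c$ take every value in $(2,\infty)$?
\item Is $p_c(M)=\infty$ when $M$ is a simply connected surface of bounded geometry?
\item Can $(P_2)$ in Theorem~\ref{T2}(b) be replaced by the Gaussian upper bound alone?
\end{enumerate}

\end{document}
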